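\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Cone singularities and negative Yamabe invariant]
{An elementary proof of rigidity for cone metrics on manifolds with negative Yamabe invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M^n$ ($n\ge3$) be a closed manifold with negative Yamabe invariant $\sigma(M)$. Cheng, Lee and Tam proved that a unit volume metric on $M$ with scalar curvature at least $\sigma(M)$, and with cone angles at most $2\pi$ along a submanifold of codimension two, extends to an Einstein metric. We give a short proof in which no differential equation is solved. It uses one explicit smoothing, H\"older's inequality and dominated convergence. It also weakens the assumption on the order of the singularity when $n\ge5$.
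\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

Throughout, $M^n$ is a closed smooth manifold with $n\ge3$. We write $\cS(g)$, $dV_g$ and $V_g$ for the scalar curvature, the volume element and the volume of a metric $g$. The \emph{Yamabe invariant} of Schoen \cite{Schoen} and Kobayashi \cite{Kobayashi} is
\[
\sigma=\sigma(M)=\sup_{\mathcal C}\ \inf\left\{\int_M\cS(g)\,dV_g\ :\ g\in\mathcal C,\ V_g(M)=1\right\},
\]
where $\mathcal C$ runs over the conformal classes of smooth metrics.

When $\sigma\le0$, a smooth unit volume metric with $\cS(g)\ge\sigma$ must be Einstein \cite{Schoen}. Shi and Tam \cite{ShiTam} and Lee and Tam \cite{LeeTam} extended this to certain continuous metrics with small singular sets. Metrics with cone angles less than $2\pi$ in codimension two are not continuous. They were treated by Li and Mantoulidis \cite{LM} under the assumption $\cS(g)\ge0$, and by Cheng, Lee and Tam \cite{CLT} when $\cS(g)\ge\sigma$ and $\sigma<0$. The last result is the subject of this note.

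We use the definition of \cite{CLT,LM}, which goes back to Atiyah and LeBrun \cite{AL}. Let $N\subset M$ be a closed embedded two-sided submanifold of codimension two, with tubular neighbourhood
\[
U=\{(x,y)\ :\ x\in\R^2,\ |x|<r_0,\ y\in N\},\qquad x=(r\cos\theta,r\sin\theta).
\]
A smooth metric $g$ on $M\setminus N$ has a \emph{cone singularity of order $\eta>1$} at $N$ if, on $U\setminus N$,
\[
g=dr^2+\beta^2r^2(d\theta+\zeta)^2+\omega+r^{1+\eta}h,
\]
where
\begin{itemize}
\item $\beta:N\to(0,1]$ is smooth;
\item $\zeta$ is a smooth $1$-form and $\omega$ a smooth metric on $N$;
\item $h$ is a smooth symmetric $2$-tensor on all of $U$, bounded in $C^2$ with respect to a smooth metric on $M$.
\end{itemize}
We write $g\in L^\infty(M)$ if $g$ is uniformly equivalent to a smooth metric.

\begin{thm}\label{t-cone}
Suppose $\sigma=\sigma(M)<0$. Let $g\in L^\infty(M)$ have a cone singularity of order $\eta>1$ at $N$. If $V_g(M)=1$ and $\cS(g)\ge\sigma$ on $M\setminus N$, then $\beta\equiv1$, and for some $\gamma>0$ the metric $g$ extends to a $C^{2,\gamma}$ Einstein metric on $M$ with scalar curvature $\sigma$.
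\end{thm}

This is the main theorem of Cheng, Lee and Tam \cite[Theorem 1.1]{CLT}, without their further hypothesis $\eta>2-\frac4n$. Their conditional result on point singularities in dimension three is independent of it and is not considered here.

The proof in \cite{CLT}, the only earlier one we know, first smooths $g$ in the tube $\{r<\e\}$. It then truncates the scalar curvature and solves a Yamabe type equation of critical exponent with the truncated potential. This requires a version of Trudinger's existence theorem \cite{Trudinger} with upper and lower bounds on the solution that are uniform in $\e$. We show that everything after the smoothing can be replaced by a count of volume. Put
\[
\cE(g)=\int_M\bigl(\cS(g)_-\bigr)^{\frac n2}\,dV_g,\qquad\text{where } t_\pm=\max\{\pm t,0\}.
\]
Every $C^2$ metric has $\cE\ge|\sigma|^{n/2}$, by H\"older's inequality. Deleting the part of the tube over $\{\beta<1\}$ takes $\cE(g)$ below this bound by a fixed multiple of $\e^2$. If the tip of the cone is replaced by a cap that is positively curved throughout, then putting the tube back costs only $o(\e^2)$. So $\{\beta<1\}$ is empty.

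Several ingredients are borrowed. Smoothing by changing the coefficient of $dr^2$, and the leading term of the resulting curvature, are due to Li and Mantoulidis \cite[\S3]{LM}. Their cap, also used in \cite{CLT}, has a flat centre of area comparable to $\e^2$, so we choose a different one. The positive curvature of a rounded cone is also used to absorb error terms by Kazaras and Xu \cite{KX}. The lower bound for $\cE$ is the easy half of a formula for $\sigma$ which \cite[Lemma 3.2]{CLT} credits to LeBrun; compare \cite{LeBrun}. Testing this bound directly on modified metrics is the method of \cite[\S4]{CLT} for point singularities. Our contribution is the observation that, with a suitable cap, it detects the cone angle by itself.

In \S\ref{s-variational} we prove the two standard facts about $\cE$ that we need. In \S\ref{s-cone} we construct the smoothing and prove Theorem \ref{t-cone}.

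\section{A variational inequality}\label{s-variational}

From now on $\sigma<0$.

\begin{lma}\label{l-holder}
Every $C^2$ metric $g$ on $M$ satisfies $\cE(g)\ge|\sigma|^{n/2}$.
\end{lma}

\begin{proof}
Since $\cE$ is continuous in the $C^2$ topology, we may assume that $g$ is smooth. Let $\tilde g=u^{4/(n-2)}g$ have unit volume, that is, $\int_Mu^{2n/(n-2)}dV_g=1$. By H\"older's inequality,
\[
\int_M\cS(\tilde g)\,dV_{\tilde g}
=\int_M\Bigl(\tfrac{4(n-1)}{n-2}|\nabla u|^2+\cS(g)u^2\Bigr)dV_g
\ge-\cE(g)^{\frac2n}.
\]
Taking the infimum over $u$ gives $\sigma\ge-\cE(g)^{2/n}$.
\end{proof}

\begin{lma}\label{l-einstein}
If $g$ is a $C^2$ metric on $M$ with $V_g(M)=1$ and $\cS(g)\ge\sigma$, then $\Ric(g)=\frac\sigma n g$.
\end{lma}

\begin{proof}
We have $\cS(g)_-\le|\sigma|$, so Lemma \ref{l-holder} shows that $\cS(g)\equiv\sigma$ and that $g$ minimizes $\cE$. Let $k$ be a smooth symmetric $2$-tensor. For small $|t|$ the function $\cS(g+tk)$ is negative. Its derivative at $t=0$ is $\dv X-\langle\Ric(g),k\rangle$, where $X=\dv k-d\tr k$ is of class $C^1$ (see \cite[1.174]{Besse}). The derivative of the volume element is $\frac12(\tr k)\,dV_g$. Hence
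\[
0=\frac{d}{dt}\Big|_{t=0}\cE(g+tk)
=\frac n2|\sigma|^{\frac n2-1}\int_M\Bigl\langle\Ric(g)-\frac\sigma ng,\,k\Bigr\rangle\,dV_g
\]
for every $k$, which proves the lemma.
\end{proof}

\section{Cone singularity}\label{s-cone}

Let $g$ satisfy the hypotheses of Theorem \ref{t-cone}. Write $N_\e=\{r<\e\}$, and let $\fh=|dx|^2+\omega$ be the product metric on $U$. In what follows $\e>0$ is small, and $C,C_0$ are positive constants independent of $\e$. The value of $C$ may change from line to line.

Let $\phi(s)=(1-s^2)_+^3$, and define $f=f_\e(r,y)>0$ by
\[
f^2=1-(1-\beta^2)\,\phi(r/\e).
\]
Then $\beta\le f\le1$, and $f=1$ wherever $r\ge\e$ or $\beta=1$. On $U\setminus N$ put
\begin{equation}\label{e-smoothing}
\wh g_\e=f^2dr^2+\beta^2r^2(d\theta+\zeta)^2+\omega,
\qquad g_\e=\wh g_\e+r^{1+\eta}h,
\end{equation}
and put $g_\e=g$ outside $U$.

\begin{lma}\label{l-regular}
For $0<\gamma<\min\{1,\eta-1\}$, $g_\e$ extends to a $C^{2,\gamma}$ metric on $M$. On $N_\e$, both $\wh g_\e$ and $g_\e$ lie between $C^{-1}\fh$ and $C\fh$.
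\end{lma}

\begin{proof}
The forms $r\,dr=x^1dx^1+x^2dx^2$ and $r^2d\theta=x^1dx^2-x^2dx^1$ are smooth on $U$, and
\[
\begin{split}
\wh g_\e={}&\beta^2\bigl(|dx|^2+2(r^2d\theta)\,\zeta+r^2\zeta^2\bigr)+\omega\\
&+(1-\beta^2)\,\frac{1-\phi(r/\e)}{r^2}\,(r\,dr)^2 .
\end{split}
\]
For $r<\e$ the quotient is a polynomial in $r^2$, so $\wh g_\e$ is smooth across $N$. Since $\phi$ is $C^{2,1}$ and $|x|^{1+\eta}$ is $C^{2,\gamma}$, the tensor $g_\e$ is $C^{2,\gamma}$. Finally, $\wh g_\e$ and $g_\e$ differ by at most $Cr$ from $f^2dr^2+\beta^2r^2d\theta^2+\omega$, which lies between $(\min\beta)^2\fh$ and $\fh$.
\end{proof}

\begin{lma}\label{l-curvature}
For $0<r<\e$,
\[
\cS(g_\e)\ge\frac{6(1-\beta^2)}{\e^2}\Bigl(1-\frac{r^2}{\e^2}\Bigr)^2-C_0 .
\]
\end{lma}

\begin{proof}
We use O'Neill's formula for the scalar curvature of a Riemannian submersion \cite[9.37]{Besse}, in the following special case. Let $b$ be a metric and $\xi$ a $1$-form on a manifold $B$, let $t$ be the coordinate on an interval $I$, and let $\ell>0$ be a function on $B\times I$. If $\xi=0$ or $\partial_t\ell=0$, then
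\[
\cS\bigl(b+\ell^2(dt+\xi)^2\bigr)=\cS(b)-\frac{2\Delta_b\ell}{\ell}-\frac{\ell^2}{4}|d\xi|_b^2,
\]
where $|\cdot|_b$ is the tensor norm. Apply this first to $b=\omega+f^2dr^2$ over the base $(N,\omega)$, and then to $\wh g_\e=b+(\beta r)^2(d\theta+\zeta)^2$. Since
\[
\Delta_b(\beta r)=-\frac{\beta\,\partial_rf}{f^3}+\frac rf\dv_\omega(f\nabla\beta),
\]
we obtain
\[
\cS(\wh g_\e)=\frac{2\partial_rf}{rf^3}+\cS(\omega)-\frac{2\Delta_\omega f}{f}
-\frac{2\dv_\omega(f\nabla\beta)}{f\beta}-\frac{\beta^2r^2}{4}|d\zeta|_\omega^2 .
\]
The last four terms involve derivatives along $N$ only, and $f\ge\min\beta>0$, so they are bounded independently of $\e$. The first term is
\[
\frac{\partial_r(f^2)}{rf^4}=\frac{6(1-\beta^2)}{\e^2f^4}\Bigl(1-\frac{r^2}{\e^2}\Bigr)^2 .
\]
As $\beta\le f\le1$, this proves the estimate with $\wh g_\e$ in place of $g_\e$.

It remains to add $p=r^{1+\eta}h$. Cover $N$ by finitely many precompact charts and use the coordinates $(x,y)$. By \eqref{e-smoothing}, for $0<r<\e$ the components of $\wh g_\e$ are fixed polynomials in $x$, $x/r$ and $x/\e$, with coefficients smooth in $y$. Thus
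\[
|\partial^j\wh g_\e|\le Cr^{-j},\qquad|\partial^jp|\le Cr^{1+\eta-j}\qquad(j=0,1,2).
\]
In coordinates, the scalar curvature of a metric $m$ has the form $A(m)\,\partial^2m+A'(m)\,\partial m\,\partial m$, where $A$ and $A'$ are smooth functions on positive definite matrices. By Lemma \ref{l-regular}, $\wh g_\e$ and $g_\e$ take values in a fixed compact set of such matrices. Therefore
\begin{equation}\label{e-error}
|\cS(g_\e)-\cS(\wh g_\e)|\le C\bigl(|\partial^2p|+r^{-1}|\partial p|+r^{-2}|p|\bigr)\le Cr^{\eta-1},
\end{equation}
which is bounded because $\eta>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cone}]
Let
\[
\Omega=\{y\in N:\beta(y)<1\},\qquad T_\e=\{(x,y):|x|<\e,\ y\in\Omega\}.
\]
The tensor $g_\e-g$ is $C^2$ on $M\setminus N$ and vanishes outside $T_\e$. The differential of a $C^1$ function vanishes almost everywhere on its zero set, since the zeros at which it does not vanish form a $C^1$ hypersurface. Apply this to the components of $g_\e-g$, and then to their first derivatives. It follows that $\cS(g_\e)=\cS(g)\ge\sigma$ almost everywhere on $M\setminus T_\e$. By Lemmas \ref{l-holder} and \ref{l-regular},
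\[
|\sigma|^{\frac n2}\le\cE(g_\e)\le|\sigma|^{\frac n2}\bigl(1-V_g(T_\e)\bigr)
+\int_{T_\e}\bigl(\cS(g_\e)_-\bigr)^{\frac n2}dV_{g_\e},
\]
and so
\[
V_g(T_\e)\le|\sigma|^{-\frac n2}\int_{T_\e}\bigl(\cS(g_\e)_-\bigr)^{\frac n2}dV_{g_\e}.
\]
On $T_\e$, both $dV_g$ and $dV_{g_\e}$ are uniformly comparable to $r\,dr\,d\theta\,dV_\omega$. Substitute $r=\e s$, divide by $\e^2$ and use Lemma \ref{l-curvature}:
\[
V_\omega(\Omega)\le C\int_\Omega\int_0^1
\Bigl(C_0-\frac{6(1-\beta^2)(1-s^2)^2}{\e^2}\Bigr)_+^{\frac n2}\,s\,ds\,dV_\omega .
\]
The integrand is at most $C_0^{n/2}$, and it tends to $0$ at every point of $\Omega\times(0,1)$ as $\e\to0$. By dominated convergence $V_\omega(\Omega)=0$. Since $\Omega$ is open, it is empty.

Thus $\beta\equiv1$, and hence $g=g_\e$ on $M\setminus N$. By Lemma \ref{l-regular}, $g$ extends to a $C^{2,\gamma}$ metric on $M$, and $\cS(g)\ge\sigma$ on all of $M$ by continuity. Lemma \ref{l-einstein} now gives $\Ric(g)=\frac\sigma ng$.
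\end{proof}

\begin{rem}
In \cite{CLT} the left side of \eqref{e-error} is bounded by $Cr^{\eta-2}$. This function lies in $L^q$ for some $q>\frac n2$ exactly when $\eta>2-\frac4n$, which explains the extra hypothesis there.
\end{rem}

\end{document}
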